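\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\DeclareMathOperator{\Res}{Res}
\newcommand{\hH}{\hat{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cohomological depth for $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $p$ be an odd prime. We show that every finite quotient of order at
least $p^p$ of the infinite pro-$p$ group of maximal class has mod-$p$
cohomology of depth two. This proves a conjecture of Garaialde Oca\~na,
Gonz\'alez-S\'anchez and Guerrero-S\'anchez. More generally, let $G$ be a
$p$-group of maximal class whose two-step centralizer $M$ satisfies
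$|G| \geq p^{3p-3}|M'|^2$. Then the depth is two if $G$ is generated by
elements of order~$p$, and one if it is not.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $p$ be an odd prime and $G$ a finite $p$-group, and write $H^*(G)$ for
cohomology with coefficients in $k = \mathbb{F}_p$. The Krull dimension of
$H^*(G)$ is the $p$-rank of~$G$ \cite{Quillen}, and its depth is at least
the $p$-rank of the centre \cite{Duflot}. No group-theoretic criterion is
known for the depth to equal this lower bound
(see \S2.1 of~\cite{Kuhn}), and Carlson's proposed description of the depth
by associated primes has recently been refuted at the prime
two~\cite{Dai}. At odd primes the standard examples in which the depth
exceeds the bound are wreath products~\cite{CaHe} and the extraspecial
group of order~$27$ and exponent~$3$~\cite{MiTe}; see~\cite{GreenKing} for
the computational evidence.

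The groups of maximal class are a natural test case. Let $\theta$ be a
primitive $p$th root of unity and $T = \zz_p[\theta]$, and let a generator
of $C_p$ act on~$T$ as multiplication by~$\theta$. Then $T \rtimes C_p$ is
the infinite pro-$p$ group of maximal class, and its finite nonabelian
quotients are the groups
\[
G(r) = \bigl(T/(\theta-1)^r T\bigr) \rtimes C_p \qquad (r \geq 2)
\]
of order $p^{r+1}$. Garaialde Oca\~na, Gonz\'alez-S\'anchez and
Guerrero-S\'anchez~\cite{GGG} proved that $H^*(G(r))$ has depth one for
$r < p-1$, and conjectured that the depth is two in all the remaining cases.
Our first result confirms this.

\begin{bigthm}
\label{ThmA}
For every odd prime~$p$ and every $r \geq p-1$, the ring $H^*(G(r))$ has
depth two.
\end{bigthm}

\noindent
The proof does not require an abelian maximal subgroup, and it leads to a
criterion for more general groups of maximal class. A finite $p$-group $M$
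is \emph{powerful} if $M' \leq M^p$, and \emph{$p$-central} if its elements
of order~$p$ are central. It has the \emph{$\Omega$-extension property} if
$M \cong L/\Omega_1(L)$ for some $p$-central group~$L$. We say that $M$ is
of \emph{abelian type} if it has all three properties, as abelian groups
do.

\begin{bigthm}
\label{ThmB}
Let $G$ be a $p$-group of maximal class and order at least $p^{p+2}$, and
let $M = C_G(\gamma_2(G)/\gamma_4(G))$ be its two-step centralizer.
\begin{enumerate}
\item
\label{enum:one}
If $G$ is not generated by elements of order~$p$, then $H^*(G)$ has depth
one.
\item
\label{enum:two}
If $G$ is generated by elements of order~$p$ and $M$ is of abelian type,
then $H^*(G)$ has depth two.
\item
\label{enum:type}
If $|G| \geq p^{3p-3}|M'|^2$, then $M$ is of abelian type.
\end{enumerate}
\end{bigthm}

\noindent
In particular, this determines the depth for all but finitely many of the
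groups within any fixed distance of the main line of the coclass graph.
The answer agrees with the classical one for $p=2$, where the dihedral
groups have depth two and the semidihedral and quaternion groups have depth
one. We do not determine the depth when $G$ is generated by elements of
order~$p$ and $M$ is not of abelian type.

To obtain depth two we show that the Lyndon--Hochschild--Serre spectral
sequence for $M \trianglelefteq G$ collapses. For the group $G(2)$ this
spectral sequence was analysed by Siegel~\cite{Siegel}, and collapse
theorems for extensions with a lattice as kernel may be found
in~\cite{AGPP}. Lemma~\ref{lemma:depth} passes from collapse to depth, by
means of the coaction of the centre. Lemma~\ref{lemma:generators} finds
generators for the $E_2$ page, and Lemma~\ref{lemma:collapse} shows that
none of them can support a differential.

\section{Maximal class and depth}
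\label{section:prelim}
\noindent
We begin with the group theory. Both theorems concern the following
situation:
\begin{itemize}
\item[$(*)$]
$G$ is a nonabelian $p$-group of maximal class, and $M$ is a maximal
subgroup such that $C_M(s)$ has order~$p$ for every $s \in G \setminus M$.
\end{itemize}
We write $Z = Z(G)$ and $D = G/M$. Recall that $Z$ has order~$p$, and that
$G' = \Phi(G)$ has index~$p^2$. Let $y \in H^1(G)$ be a homomorphism with
kernel~$M$, and let $x \in H^2(G)$ be its Bockstein. We use the same letters
for the corresponding generators of $H^*(D)$.

\begin{lemma}
\label{lemma:groups}
Assume $(*)$, and let $s \in G \setminus M$.
\begin{enumerate}
\item
The centralizer $C_G(s)$ is $\langle s \rangle Z$, and the conjugacy class
of~$s$ is $sG'$.
\item
The centralizer of an elementary abelian subgroup of rank two either lies
in~$M$, or equals $\langle s' \rangle \times Z$ for some
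$s' \in G \setminus M$ of order~$p$.
\item
The $kD$-module $H^1(M)$ is indecomposable. If $M$ is $p$-central, then so
is the $kD$-module $\Omega_1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z \leq G' \leq M$, we have $C_M(s) = Z$. So
$C_G(s) = \langle s \rangle Z$ has order~$p^2$, and $s$ has $|G'|$
conjugates, all of them in $sG'$. A rank two subgroup of~$M$ contains an
element of $M \setminus Z$, and this commutes with no element outside~$M$.
A rank two subgroup containing some $s' \notin M$ must equal $C_G(s')$.
This proves the first two parts.

As $G/M$ is cyclic we have $[M,G] = G'$, and so the module $M/\Phi(M)$ has
one-dimensional coinvariants. Hence both this module and its dual $H^1(M)$
are indecomposable. If $M$ is $p$-central then $\Omega_1(M)$ is a
$kD$-module whose invariants $Z$ are one-dimensional.
\end{proof}

\noindent
Now let $G$ and $M$ be as in Theorem~\ref{ThmB}, with $|G| = p^n$, and write
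$\gamma_i = \gamma_i(G)$. The following facts are due to
Blackburn~\cite{Blackburn}; see also \S III.14 of~\cite{Huppert}. The pair
$G,M$ satisfies $(*)$. Every normal subgroup of index at least $p^2$ is one
of the~$\gamma_i$. The group $M$ is regular, and
\begin{equation}
\label{eqn:powers}
\Omega_1(M) = \gamma_{n-p+1} \, , \qquad
M^{p^j} = \gamma_{1+j(p-1)} \quad \text{for $j \geq 1$.}
\end{equation}
In particular $\Omega_1(M)$ has order $p^{p-1}$ and lies in~$G'$.

\begin{lemma}
\label{lemma:type}
Let $G$ and $M$ be as in Theorem~\ref{ThmB}. If
$|G| \geq p^{3p-3}|M'|^2$, then $M$ is of abelian type.
\end{lemma}

\begin{proof}
Let $p^a$ be the exponent of~$M$ and $p^d$ the order of~$M'$, so that
$M' = \gamma_{n-d}$. By~\eqref{eqn:powers} we have $a \geq 2$ and
$(a-1)(p-1) \leq n-2$. Let $b$ be the least integer with $2b \geq a+1$.
Then $b \geq 2$, and the hypothesis $n \geq 2d+3p-3$ gives
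\[
2b(p-1) \leq (a+2)(p-1) \leq n+3p-5 \leq 2(n-d-1) \, .
\]
Therefore $M' \leq M^{p^b}$, and $M$ is powerful. In a regular group one has
$[M^{p^b},M] = (M')^{p^b}$ (see \S III.10 of~\cite{Huppert}). Hence
$[M',M] \leq M^{p^{2b}} = 1$.

So $M$ has class at most two, and the Baer correspondence identifies it with
a Lie ring $L$ satisfying $[L,L] \subseteq p^bL$.
By~\eqref{eqn:powers}, the quotient $p^jL/p^{j+1}L$ has order $p^{p-1}$ for
$0 \leq j \leq a-2$. Thus
\[
L = \bigoplus_{i=1}^{p-1} (\zz/p^{a_i})\, e_i
\qquad \text{with $a_i \in \{a-1,a\}$.}
\]
The elements of order~$p$ lie in $p^{a-2}L$, and they are central because
$p^{a-2+b}L = 0$.

Set $\tilde{L} = \bigoplus_i (\zz/p^{a_i+1})\,\tilde{e}_i$, and map it onto
$L$ by $\tilde{e}_i \mapsto e_i$. For $i<j$, choose a lift
$[\tilde{e}_i,\tilde{e}_j] \in p^b\tilde{L}$ of $[e_i,e_j]$. These lifts are
killed by $p^{a-1}$, since $p^{a+1}\tilde{L}=0$ and $b \geq 2$. They
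therefore define an alternating bracket on~$\tilde{L}$ for which
$p^{a-1}\tilde{L}$ is central. All triple brackets lie in
$p^{2b}\tilde{L} = 0$, and so $\tilde{L}$ is a Lie ring of class at most
two. The kernel of $\tilde{L} \rightarrow L$ consists of the elements killed
by~$p$, and it lies in $p^{a-1}\tilde{L}$. So the group corresponding to
$\tilde{L}$ is $p$-central, and its quotient by $\Omega_1$ is~$M$.
\end{proof}

\noindent
We shall use the following results about cohomology, in addition to
Duflot's bound.
\begin{itemize}
\item
(Quillen~\cite{Quillen}.) A maximal elementary abelian subgroup of rank two
gives rise to a minimal prime of dimension two. So if $G$ has such a
subgroup, then the depth of $H^*(G)$ is at most two.
\item
(Carlson, Theorem~2.3 in~\cite{Carlson}.) If the depth is at least two, then
$H^*(G)$ is detected on the centralizers of the elementary abelian subgroups
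of rank two.
\item
(Weigel~\cite{Weigel}; see also Theorem~2.2 in~\cite{GaGo}.) If $M$ is of
abelian type and $\Omega_1(M)$ has rank~$d$, then $H^*(M)$ is the tensor
product of an exterior algebra on $d$ generators of degree one and a
polynomial algebra on $d$ generators of degree two.
\item
(Green, Lemma~2.1 in~\cite{Green}, which extends an argument of Broto and
Henn~\cite{BrHe}.) Suppose that $Z = Z(G)$ has order~$p$, and that
$\zeta \in H^*(G)$ is a homogeneous class of positive degree whose
restriction to~$Z$ is not nilpotent. Regard $H^*(G)$ as an
$H^*(Z)$-comodule via the multiplication map
$\mu \colon G \times Z \rightarrow G$. If $J \subseteq I$ are homogeneous
ideals which are also subcomodules, then $I/J$ is a free $k[\zeta]$-module.
\end{itemize}
From here on, ``the spectral sequence'' means
\[
E_2^{i,j} = H^i(D,H^j(M)) \Longrightarrow H^{i+j}(G) \, .
\]
Multiplication by $x$ is an isomorphism
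$E_2^{i,j} \rightarrow E_2^{i+2,j}$ for every $i \geq 1$.

\begin{lemma}
\label{lemma:depth}
Assume $(*)$. If $H^*(M)$ has depth at least two and the spectral sequence
collapses at~$E_2$, then $H^*(G)$ has depth at least two.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of restriction to~$M$. Collapse yields a short exact
sequence of $H^*(G)$-modules
\[
0 \rightarrow I \rightarrow H^*(G) \rightarrow H^*(M)^D \rightarrow 0 \, .
\]
It is enough to show that both outer terms have depth at least two.

The ideal $I$ is filtered with quotients $E_2^{i,*}$ for $i \geq 1$, and so
$x$ is regular on~$I$. Since $Z \leq M$, restriction to $M$ is a map of
$H^*(Z)$-comodules, and its kernel $I$ is a subcomodule. Moreover
$\mu^*(x) = x \otimes 1$, because $x$ is inflated from~$D$. So $xI$ is a
subcomodule too. As $H^*(Z)$ is finite over $H^*(G)$, there is a class
$\zeta$ as in Green's lemma, and the lemma shows that $I/xI$ is free over
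$k[\zeta]$. Hence $x,\zeta$ is a regular sequence on~$I$.

Let $\sigma$ generate~$D$. The $H^*(G)$-module $H^*(M)$ is finitely
generated and has depth at least two, and $H^*(M)^D$ is the kernel of its
endomorphism $\sigma - 1$. The image of this endomorphism has depth at least
one, being a submodule of $H^*(M)$. So the kernel has depth at least two, by
the long exact sequence in local cohomology.
\end{proof}

\section{Collapse}
\label{section:collapse}
\noindent
For a $kD$-module $V$, write $\hH(V)$ for the Tate cohomology
$\hH^*(D,V)$. This is a module over the ring
\[
\hH = \hH(k) = k[x,x^{-1}] \otimes \Lambda(y) \, .
\]
It vanishes if $V$ is free, and it is one-dimensional in every degree if $V$
is indecomposable and not free.

The module theory in the next lemma is known, and can be read off from the
work of Almkvist and Fossum~\cite{AlFo}. We include a proof of the form we
need.

\begin{lemma}
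\label{lemma:modules}
Let $P$ and $Q$ be indecomposable $kD$-modules of dimension $p-1$. Choose
nonzero classes $w \in \hH^1(P)$ and $\tau \in \hH^1(Q)$, and a generator
$t$ of~$Q$. Let $\nu = \prod_{g \in D} gt$ in the symmetric algebra $S(Q)$.
\begin{enumerate}
\item
\label{enum:ext}
For $0 \leq i \leq p-1$, the $\hH$-modules $\hH(\Lambda^iP)$ and
$\hH(\Lambda^iP \otimes Q)$ are free of rank one, generated by $w^i$ and
$w^i\tau$ respectively.
\item
\label{enum:sym}
For every $j \geq 2$, the part of $S(Q)/(\nu)$ of polynomial degree~$j$ is a
free $kD$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $kD$-module $V$ there is an exact sequence
\[
0 \rightarrow P \otimes V \rightarrow kD \otimes V \rightarrow V
\rightarrow 0
\]
with free middle term. Its connecting map is an isomorphism, and up to a
nonzero scalar this map is the cup product with~$w$. The same applies to $Q$
and~$\tau$. So $\hH(P^{\otimes i})$ is free of rank one on the $i$-fold
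product of~$w$, and $P^{\otimes i}$ has exactly one indecomposable summand
which is not free. For $i \leq p-1$ the map
$P^{\otimes i} \rightarrow \Lambda^iP$ is a split surjection, and its target
has dimension $\binom{p-1}{i}$, which is prime to~$p$. Its kernel is
therefore free. This proves~(\ref{enum:ext}).

Let $R = k[u_g \mid g \in D]$, with $D$ permuting the variables, and set
$e = \sum_g u_g$ and $f = \prod_g u_g$. Sending $u_g$ to $gt$ identifies
$R/(e,f)$ with $S(Q)/(\nu)$. The ring $R/(f)$ has a basis consisting of the
monomials which omit at least one variable. In positive degrees $D$ permutes
these monomials freely. As $e$ and $f$ are coprime, multiplication by $e$ is
injective on $R/(f)$. So for $j \geq 2$ the module in~(\ref{enum:sym}) is
the cokernel of an injection between free modules. Such an injection splits,
and the cokernel is free.
\end{proof}

\noindent
For the next two lemmas we assume that $(*)$ holds, that $M$ is of abelian
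type, and that $E = \Omega_1(M)$ has rank $p-1$. Set
\[
A = H^*(M) \, , \qquad P = A^1 \, , \qquad Q = A^2/\Lambda^2P \, ,
\]
and let $\mathfrak{n}$ be the ideal of $A$ generated by~$P$. By Weigel's
theorem $P$ and $Q$ have dimension $p-1$, and multiplication induces
isomorphisms of $kD$-modules
\begin{equation}
\label{eqn:graded}
\Lambda^iP \otimes S(Q) \cong \mathfrak{n}^i/\mathfrak{n}^{i+1} \, .
\end{equation}
Since $H^*(E)$ is finite over~$A$, the image of $Q$ in the polynomial ring
$H^*(E)/\sqrt{0}$ spans the space of linear forms. So $Q$ is isomorphic to
the dual of~$E$. Lemma~\ref{lemma:groups} now shows that $P$ and $Q$ are
indecomposable, and we adopt the notation of Lemma~\ref{lemma:modules}.

Lift $t$ to a class $\tilde{t} \in A^2$, and let
$\tilde{\nu} = \prod_{g \in D} g\tilde{t} \in A^{2p}$. This is the
restriction to $M$ of the Evens norm of $\tilde{t}$, which lies in
$H^{2p}(G)$; see Chapter~6 of~\cite{Evens}. We refer to $\hH(A^j)$ as
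\emph{row~$j$} of the algebra $\hH(A)$. The extension of $Q$ by
$\Lambda^2P$ need not split over~$kD$, and the following lemma allows for
both possibilities.

\begin{lemma}
\label{lemma:generators}
There are an integer $q \in \{2,p\}$ and a class $\alpha$ in row~$q$ such
that
\begin{enumerate}
\item
$\hH(A)$ is generated as an $\hH$-algebra by $w$, $\alpha$
and~$\tilde{\nu}$; and
\item
row $j$ is zero whenever $2 \leq j < q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the $\Lambda(P)$-submodule of $A$ generated by $1$ and~$A^2$. We
claim that the multiplication map
$F \otimes k[\tilde{\nu}] \rightarrow A$ is injective, and that its cokernel
is a free $kD$-module. Filter both $F$ and $A$ by the powers
of~$\mathfrak{n}$. By~\eqref{eqn:graded}, the associated graded map is the
tensor product of $\Lambda(P)$ with
\[
(k \oplus Q) \otimes k[\nu] \rightarrow S(Q) \, .
\]
Filtering in turn by the powers of~$\nu$, we obtain copies of the inclusion
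of $k \oplus Q$ in $S(Q)/(\nu)$. Its cokernel is free by
Lemma~\ref{lemma:modules}, and the claim follows. Hence
\[
\hH(A) \cong \hH(F) \otimes k[\tilde{\nu}] \, .
\]

There is an exact sequence of $\Lambda(P)$-modules with compatible
$D$-action
\[
0 \rightarrow \Lambda(P) \rightarrow F \rightarrow \Lambda(P) \otimes Q
\rightarrow 0 \, .
\]
By Lemma~\ref{lemma:modules}, the Tate cohomology of the first term is
$\hH[w]/(w^p)$, and that of the last term is the free module over this ring
generated by~$\tau$. Up to sign, the connecting map $\delta$ is linear over
$\hH[w]/(w^p)$. As $\delta(\tau)$ lies in $\hH^2(\Lambda^2P)$, we have
$\delta(\tau) = \eps w^2$ for some $\eps \in k$.

If $\eps = 0$ then $\delta = 0$. We take $q=2$, and let
$\alpha \in \hH(A^2)$ be a lift of~$\tau$.

If $\eps \neq 0$, then as $\hH$-modules the cokernel of $\delta$ is generated
by $1$ and~$w$, and the kernel by $w^{p-2}\tau$ and $w^{p-1}\tau$. These
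four classes lie in rows $0$, $1$, $p$ and $p+1$. We take $q=p$, and let
$\alpha \in \hH(A^p)$ be a lift of $w^{p-2}\tau$.

In both cases $\hH(F)$ is generated by $1$ and $\alpha$ as a module over
$\hH[w]$, and it vanishes in the rows $j$ with $2 \leq j < q$. Since
$\tilde{\nu}$ lies in row $2p > q$, the result follows.
\end{proof}

\begin{lemma}
\label{lemma:collapse}
Suppose in addition that $G$ is generated by elements of order~$p$ which lie
outside~$M$. Then the spectral sequence collapses at~$E_2$.
\end{lemma}

\begin{proof}
Suppose not, and let $r \geq 2$ be minimal with $d_r \neq 0$. Then
$E_r = E_2$, and inverting the permanent cycle $x$ turns $d_r$ into a
derivation $\partial$ of $x^{-1}E_2 = \hH(A)$. The image of $d_r$ lies in
columns $i \geq 2$, where the localization map is injective. So
$\partial \neq 0$.

The derivation $\partial$ vanishes on the bottom row~$\hH$. It also vanishes
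on $\tilde{\nu}$, which is restricted from~$G$. By
Lemma~\ref{lemma:generators}, one of $\partial(w)$ and $\partial(\alpha)$ is
nonzero. As $\partial$ lowers the row by $r-1$, the second part of that lemma
shows that the image of $\partial$ contains a nonzero homogeneous element of
row $0$ or row~$1$.

This image is an $\hH$-submodule. Rows $0$ and $1$ are free over $\hH$ on
$1$ and $w$ respectively, and every nonzero homogeneous element of $\hH$
divides~$y$. So the image contains $y$ or $yw$. Complete $y$ to a basis
$y,y'$ of $H^1(G)$. Then $\Res_M(y')$ is a nonzero element of
$P^D = \hH^0(P)$. Since $\hH^2(P)$ is one-dimensional, $yw$ is a nonzero
multiple of $x\Res_M(y')$.

It follows that for large~$N$, one of the classes
\[
x^Ny \in E_r^{2N+1,0} \, , \qquad x^N\Res_M(y') \in E_r^{2N,1}
\]
is a boundary. In the first case $x^Ny = 0$ in $H^*(G)$. In the second case
$x^Ny'$ has filtration $2N+1$, and so it is a scalar multiple of $x^Ny$.
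Either way, there is a nonzero $z \in H^1(G)$ with $x^Nz = 0$.

Now let $s \in G \setminus M$ have order~$p$. Then $x$ restricts to a regular
element of $H^*(\langle s \rangle)$, and so $z(s) = 0$. Since such elements
generate~$G$, we conclude that $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA} and~\ref{ThmB}]
We first check that the assumptions of Lemma~\ref{lemma:collapse} hold in
Theorem~\ref{ThmA} and in part~(\ref{enum:two}) of Theorem~\ref{ThmB}.

For $G = G(r)$, take $M = T/(\theta-1)^rT$. An element outside $M$ acts on it
as multiplication by a primitive $p$th root of unity, and its fixed subgroup
is $(\theta-1)^{r-1}T/(\theta-1)^rT$. So $(*)$ holds. The group $M$ is
abelian, and it has rank $p-1$ because $r \geq p-1$ and
$pT = (\theta-1)^{p-1}T$. Since $1+\theta+\cdots+\theta^{p-1}=0$, every
element outside $M$ has order~$p$.

In Theorem~\ref{ThmB}, we noted above that $(*)$ holds, and that
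$\Omega_1(M)$ has order $p^{p-1}$ and lies in $G' = \Phi(G)$. So if $G$ is
generated by elements of order~$p$, then those outside $M$ already generate
it.

In both cases the spectral sequence collapses by
Lemma~\ref{lemma:collapse}. By Weigel's theorem $H^*(M)$ has depth
$p-1 \geq 2$, and so $H^*(G)$ has depth at least two by
Lemma~\ref{lemma:depth}. If $s \notin M$ has order~$p$, then
$\langle s \rangle \times Z = C_G(s)$ is a maximal elementary abelian
subgroup of rank two. Hence the depth is exactly two.

Part~(\ref{enum:type}) of Theorem~\ref{ThmB} is Lemma~\ref{lemma:type}, and
only part~(\ref{enum:one}) remains. By the theorems of Duflot and Carlson,
together with Lemma~\ref{lemma:groups}, it suffices to find a nonzero class
which restricts to zero on $M$ and on $\langle s \rangle \times Z$ for each
$s \in G \setminus M$ of order~$p$. If there is no such~$s$, then $y$ is the
required class.

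Otherwise, fix one such~$s$. As the elements of order~$p$ do not
generate~$G$, they all lie in the maximal subgroup $\langle s \rangle G'$.
By Lemma~\ref{lemma:groups}, those outside $M$ are conjugate to powers
of~$s$. So we need only consider $M$ and $V = \langle s \rangle \times Z$.

By~\eqref{eqn:powers} we have $M^p = \gamma_p$. This subgroup contains $Z$
and has index $p^{p-1}$ in~$M$. Therefore restriction
$H^1(M) \rightarrow H^1(Z)$ is zero, and $H^1(M)$ is a nonzero $kD$-module
of dimension less than~$p$. Such a module is not free, and so
$E_2^{1,1} \neq 0$. The extension splits, which means that no differential
hits the bottom row. Hence $E_\infty^{1,1} = E_2^{1,1}$, and there is a class
$v \in H^2(G)$ which vanishes on $M$ and is not a scalar multiple of~$x$.

Compare with the spectral sequence for $Z \trianglelefteq V$. The induced map
on $E_2^{1,1}$ is zero, and so $\Res_V(v)$ has filtration two. That is,
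$\Res_V(v) = c\Res_V(x)$ for some $c \in k$. The nonzero class $v - cx$
vanishes on both $M$ and~$V$.
\end{proof}

\section{Concluding remarks}

\subsection*{Cohen--Macaulay cohomology at the prime three}
Let $G$ be a $3$-group of maximal class and order at least~$3^8$. Blackburn's
classification~\cite{Blackburn} shows that $|M'| \leq 3$, and so $M$ is of
abelian type. By~\eqref{eqn:powers} and Lemma~\ref{lemma:groups}, the group
$G$ has $3$-rank two. Theorem~\ref{ThmB} therefore says that $H^*(G)$ is
Cohen--Macaulay if and only if $G$ is generated by elements of order three.

\subsection*{The remaining groups}
The known lower bounds for the degree of commutativity (Chapter~3
of~\cite{LGM}) imply that $|G|/|M'|^2$ is bounded below by a positive
constant depending only on~$p$. Consequently every sufficiently large group
of maximal class has a quotient which satisfies the inequality of
Theorem~\ref{ThmB}, the kernel having order bounded in terms of~$p$. Our
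argument does not lift from the quotient to the group itself, since it
depends on the description~\eqref{eqn:graded} of $H^*(M)$. We do not know
whether part~(\ref{enum:two}) of Theorem~\ref{ThmB} remains true without
the assumption on~$M$.

\end{document}
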